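\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\calI}{\mathcal I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{testprocedure}{Procedure}[section]

\title{Exact Spillover Tests That Use All Untreated Units\\ in Randomized Saturation Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

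\begin{document}
\maketitle

\begin{abstract}
In a randomized saturation design, the number of untreated units in a cluster depends on its saturation level. Conditional randomization tests of spillovers obtain finite-sample validity by discarding untreated units until this dependence disappears. This paper shows that the loss is avoidable. We first construct an explicit $p$-value that uses all untreated units and is valid in finite samples under the partially sharp and bounded spillover nulls, for arbitrary real outcomes. When the outcome range is known, a simpler version remains valid if only each cluster's average spillover is bounded. We next show that both are asymptotically equivalent to the Neyman test based on all untreated units, so they also control size asymptotically under weak nulls. Finally, in a Gaussian random-effects model, our range-free test attains the local power envelope of all valid tests, whereas every conditional test based on focal units has a strictly lower envelope. The efficiency ratio between the two envelopes is unbounded over designs.
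\end{abstract}

\section{Introduction}

A randomized saturation design assigns each cluster a treatment intensity and then selects the treated units within it \citep{hudgens2008}. Spillovers are measured by comparing untreated units across two intensities. Such experiments often have a modest number of clusters, so tests whose size is controlled in finite samples are valuable.

The natural cluster summary is the mean outcome of its untreated units, or \emph{controls}. These means cannot simply be permuted, because a cluster has fewer controls at a higher saturation. \citet[Theorem~3.1]{lsz2026} resolve the difficulty by sampling the same number of \emph{focal} controls under either saturation and permuting the focal means. Their test is valid in finite samples when every individual spillover is zero, and also when every individual spillover is at most a given constant. Its price is the data it sets aside. In a comparison of 90\% saturation with a pure control group, nine tenths of the pure control units go unused.

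This paper develops tests that keep the finite-sample guarantee and recover this information. Our $p$-value is a ratio of two integrals of a linear-probability likelihood for the saturation labels. It is not computed from a permutation distribution. Its validity follows from a deterministic inequality that involves exchanging the labels of two clusters at a time.

The paper makes three contributions. First, we strengthen Theorem~3.1 of \citet{lsz2026}. Our Theorem~\ref{thm:exact}(a) covers both of their nulls with a test that uses all controls, needs no bound on the outcomes, and has a nonrandomized version. Theorem~\ref{thm:exact}(b) shows that, for outcomes with a known range, exact inference is possible when individual spillovers have either sign and only their cluster averages are restricted. Neither part requires homogeneous interference within clusters. Earlier exact methods condition on focal units \citep{aronow2012,athey2018,basse2019,puelz2022}, or compare assignments in pairs and pay a factor of two in the $p$-value \citep{zhong2024}. The imputation method of \citet{han2024} retains all units and has an asymptotic guarantee at twice the nominal level. Our passage from equality to inequality nulls follows the monotonicity idea of \citet{caughey2023}.

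Second, the same $p$-value is asymptotically valid for weak average nulls, and it is asymptotically equivalent to the all-control Neyman test (Theorem~\ref{thm:weak}). Studentized permutation tests are also asymptotically valid for weak nulls \citep{wu2021}. The version in \citet[Theorem~5.1]{lsz2026}, however, uses focal means, and those authors claim no finite-sample validity for it under the bounded null.

Third, we show that the gain is as large as possible to first order and that no choice of focal units achieves it (Theorem~\ref{thm:power}). In a Gaussian random-effects model, our range-free test attains the local power envelope of all valid tests. Every focal-unit conditional test, whatever its statistic and conditioning mechanism, lies below a strictly lower envelope.

Our proof draws on recent work on exact one-sample tests for means. \citet{vlassis2026} proved the validity of the test of \citet{gaffke2005}, and \citet{ming2026} established its asymptotic efficiency. Closest to our argument, \citet{zhu2026} certify one-sample $p$-values by pointwise leave-one-out inequalities. Lemma~\ref{lem:key} is a leave-two-out inequality of this kind, and we claim no novelty for the device. Our contribution is the two-sample statistic, the geometric proof of the inequality, and the removal of the range restriction. The one-sample results do not apply directly, because cluster labels are drawn without replacement and each cluster has its own unknown mean. For bounded outcomes, other finite-sample methods use random conversion to binary data \citep{schlag2008} or concentration inequalities \citep{sandoval2026,freidling2026}. \citet{rigdon2015} give exact intervals for two-stage experiments with binary outcomes.

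Section~\ref{sec:setup} describes the design and hypotheses. Section~\ref{sec:tests} presents the tests and their finite-sample validity. Section~\ref{sec:weak} treats weak nulls, and Section~\ref{sec:power} compares power. Proofs are in the appendices.

\section{Setup and Notation}\label{sec:setup}

There are $K$ clusters, and cluster $j$ consists of a set $\calI_j$ of $n_j$ units. Potential outcomes are fixed, except in Section~\ref{sec:power}.

\subsection{Randomized saturation design}

Cluster $j$ receives a saturation label $A_j$. The vector $(A_1,\ldots,A_K)$ is uniform among those in which each label $q$ appears a prescribed number $K_q$ of times. Given the labels, and independently across clusters, a uniformly chosen set of $m_j(A_j)$ units in cluster $j$ is treated. Let $D_j$ be the vector of treatment indicators in that cluster.

We compare two labels $s\ne s'$ with $K_s,K_{s'}\ge2$, and write $J=\{j:A_j\in\{s,s'\}\}$. For $q\in\{s,s'\}$, we assume that the number of controls $c_j(q)=n_j-m_j(q)$ is positive in every cluster. Put
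\[
k_j=\min\{c_j(s),c_j(s')\}.
\]
For $j\in J$, a \emph{focal set} is a uniformly drawn set of $k_j$ controls, with draws independent across clusters. Let $X_j$ be the mean outcome of the focal set and $\bar Y_j$ the mean outcome of all controls.

\subsection{Potential outcomes}

We maintain the following assumption throughout.

\begin{assumption}[Partial interference]\label{ass:pi}
The outcome of a unit in cluster $j$ depends on the assignment only through $(A_j,D_j)$.
\end{assumption}

\citet{lsz2026} assume in addition that interference is \emph{homogeneous}, so that an untreated unit $i$ has the same outcome $Y_i(0,q)$ under every assignment that gives its cluster label $q$. We use this only to state their nulls. In general, define
\[
\mu_j(q)=\E(\bar Y_j\mid A_j=q)=\E(X_j\mid A_j=q),
\qquad
\bar\mu(q)=\frac1K\sum_{j=1}^K\mu_j(q).
\]
Under homogeneous interference, $\mu_j(q)$ is the average of $Y_i(0,q)$ over $\calI_j$.

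\subsection{Null hypotheses}

We state the hypotheses with bound zero and equal cluster weights. For a bound $\delta$ and weights $w_j\ge0$, first replace each outcome $Y_i$ in cluster $j$ by $w_j(Y_i-\delta\1\{A_j=s\})$. Assumption~\ref{ass:pi} is unaffected.

\paragraph{Individual nulls.}
The partially sharp null $H_{\mathrm{PS}}$ states that $Y_i(0,s)=Y_i(0,s')$ for all $i$. The bounded null $H_{\mathrm B}$ states that $Y_i(0,s)\le Y_i(0,s')$ for all $i$.

\paragraph{Within-cluster dominance.}
The null $H_{\mathrm D}$ states that
\[
\Prob(X_j>t\mid A_j=s)\le\Prob(X_j>t\mid A_j=s')\qquad\text{for all $j$ and $t$}.
\]

\paragraph{Cluster-average spillovers.}
The null $H_{\mathrm C}$ states that $\mu_j(s)\le\mu_j(s')$ for all $j$.

\paragraph{Weak average spillovers.}
The null $H_{\mathrm W}$ states that $\bar\mu(s)\le\bar\mu(s')$.

\medskip
By symmetry, the focal set is a uniform $k_j$-subset of $\calI_j$ under either label. Hence
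\[
H_{\mathrm{PS}}\ \Longrightarrow\ H_{\mathrm B}\ \Longrightarrow\ H_{\mathrm D}\ \Longrightarrow\ H_{\mathrm C}\ \Longrightarrow\ H_{\mathrm W}.
\]

\section{Exact Tests for Two Saturation Levels}\label{sec:tests}

\subsection{A motivating example}

Suppose that clusters have nine units and that equally many clusters receive saturations $s=2/3$ and $s'=0$. The focal test uses three units from every cluster, although nine controls are observed at saturation zero. If outcomes are uncorrelated within clusters, the focal difference in means has a variance 50\% larger than the all-control difference.

Even under $H_{\mathrm{PS}}$, a mean of three units and a mean of nine units have different distributions. Permuting such means can fail badly: \citet[Appendix~B.3]{lsz2026} give a design in which the resulting 5\% test has size $1/2$. The two means do have the same expectation, however. Take two clusters $i$ and $j$, condition on the data from all others, and suppose that one of the two has label $s$ and the other $s'$. Both orders are equally likely. The control mean of the $s$-cluster minus that of the $s'$-cluster therefore has conditional expectation
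\begin{equation}\label{eq:exchange}
\tfrac12\{\mu_i(s)-\mu_i(s')\}+\tfrac12\{\mu_j(s)-\mu_j(s')\},
\end{equation}
which is nonpositive under $H_{\mathrm C}$. We construct a test from this fact alone.

\subsection{Test statistic}

Let $x\in\R^n$ and $y\in\R^m$ collect cluster summaries at labels $s$ and $s'$, respectively. Define
\[
\Lambda_{x,y}(a,b)=\prod_{i=1}^n(a+bx_i)_+\prod_{j=1}^m(1-a-by_j)_+ ,
\]
where $t_+=\max\{t,0\}$. This is the likelihood of a working model in which a cluster with summary $t$ has label $s$ with probability $a+bt$. We do not assume that model. For a \emph{window} $[\ell,r]$, let
\[
\Delta=\{(a,b):b>0,\ a+b\ell\ge0,\ a+br\le1\}
\]
and
\[
u(x,y)=\iint_{b<0}\Lambda_{x,y}\,da\,db,
\qquad
v(x,y)=\iint_{\Delta}\Lambda_{x,y}\,da\,db .
\]

\begin{definition}[Slope $p$-value]\label{def:p}
Let $x^\circ$ be $x$ with one largest entry removed, and $y^\circ$ be $y$ with one smallest entry removed. Set
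\[
p(x,y;\ell,r)=\frac{u(x^\circ,y^\circ)}{u(x^\circ,y^\circ)+v(x^\circ,y^\circ)} .
\]
We set $p=1$ if $\min\{n,m\}<2$ or $u(x^\circ,y^\circ)=\infty$.
\end{definition}

When $u$ is finite and $\ell<r$, both integrals are integrals of a polynomial over a triangle and can be evaluated exactly. For example, take $n=m=2$, entries in the window $[0,1]$, and scalars $x^\circ>y^\circ$. Then
\[
1/p=1+(x^\circ-y^\circ)\{2+x^\circ-y^\circ+2x^\circ(1-y^\circ)\}.
\]

The following inequality connects $p$ with \eqref{eq:exchange}. A subscript $-i$ denotes removal of entry $i$.

\begin{lemma}[Leave-two-out inequality]\label{lem:key}
Let $n,m\ge2$ and $\alpha\in(0,1)$, take the window $[0,1]$, and put $f=\min\{(1-\alpha)u,\alpha v\}$. For all $x\in[0,1]^n$ and $y\in[0,1]^m$,
\begin{equation}\label{eq:key}
\1\{p(x,y;0,1)\le\alpha\}\le\alpha+\binom{n+m}{n}\sum_{i=1}^n\sum_{j=1}^m(x_i-y_j)\,f(x_{-i},y_{-j}).
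\end{equation}
\end{lemma}

Each term in the sum is a difference between two clusters multiplied by a nonnegative function of the remaining clusters. By \eqref{eq:exchange}, the sum has nonpositive expectation under $H_{\mathrm C}$.

\subsection{The testing procedures}

For summaries $W=(W_j)$ and a set $J'\subseteq J$, write $p(W,J';\ell,r)$ for the slope $p$-value with $x=(W_j:j\in J',A_j=s)$ and $y=(W_j:j\in J',A_j=s')$.

\begin{testprocedure}[Known range]\label{proc:known}
Given constants $\ell<r$ such that $\bar Y_j\in[\ell,r]$ for every cluster and every assignment with $A_j\in\{s,s'\}$, report $p_0=p(\bar Y,J;\ell,r)$.
\end{testprocedure}

When no range is known, we draw focal sets but keep only their extremes, which determine a window. The rest of the focal randomization is averaged out. To break ties, we order pairs (value, cluster index) lexicographically and denote this order by $\preceq$.

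\begin{testprocedure}[Arbitrary real outcomes]\label{proc:free}
Proceed as follows.
\begin{enumerate}[(1)]
\item \textit{Record the extremes.} Draw the focal means $X_j$, $j\in J$, and set
\[
\ell=\min_{j\in J}X_j,\quad r=\max_{j\in J}X_j,\quad
\hat R=\max_{j:A_j=s}(X_j,j),\quad \hat L=\min_{j:A_j=s'}(X_j,j).
\]
\item \textit{Average over focal sets.} For each $j\in J$, consider the means $t$ of all $k_j$-subsets of its controls. If $A_j=s$, let $V_j$ be the average of those with $(t,j)\preceq\hat R$. If $A_j=s'$, let $V_j$ be the average of those with $(t,j)\succeq\hat L$.
\item \textit{Compute the $p$-value.} Report
\[
p_1=\max_{E\subseteq J,\ |E|\le2}\ p(V,J\setminus E;\ell,r).
\]
\item \textit{Optionally remove the randomization.} Let $\gamma=1-K^{-1/2}$, and let $Q$ be the lower $\gamma$-quantile of $p_1$ over focal draws, with the data held fixed. Report $p_2=\min\{1,Q/\gamma\}$.
\end{enumerate}
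\end{testprocedure}

If step (2) excluded no subsets, $V_j$ would equal $\bar Y_j$. Very few are excluded. The excluded fractions, summed over all clusters with a given label, have expectation at most one; see \eqref{eq:excluded}. Step (4) is the quantile aggregation of \citet{meinshausen2009}.

\begin{theorem}[Finite-sample validity with all controls]\label{thm:exact}
Under Assumption~\ref{ass:pi}, the following hold for every $\alpha\in(0,1)$.
\begin{enumerate}[(a)]
\item \textit{Arbitrary outcomes.} Under $H_{\mathrm D}$, and in particular under $H_{\mathrm{PS}}$ or $H_{\mathrm B}$,
\[
\Prob(p_1\le\alpha\mid J)\le\alpha
\qquad\text{and}\qquad
\Prob(p_2\le\alpha\mid J)\le\alpha .
\]
\item \textit{Known range.} Under $H_{\mathrm C}$, Procedure~\ref{proc:known} satisfies $\Prob(p_0\le\alpha\mid J)\le\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}[Fisher's exact test]\label{rem:fisher}
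Suppose that all entries of $x$ and $y$ are binary, that $x$ has $g\ge2$ ones, and that $y$ has $h\le m-2$ ones. Take the window $[0,1]$. Then $p$ is the probability that a $\mathrm{Beta}(g,h+1)$ variable is smaller than an independent $\mathrm{Beta}(n-g+1,m-h)$ variable. This is the one-sided $p$-value of Fisher's exact test \citep{altham1969}. The bound in Theorem~\ref{thm:exact}(b) is therefore attained, for example when each cluster has a common binary outcome that does not depend on the assignment.
\end{remark}

\begin{remark}[Computation]\label{rem:computation}
By Lemma~\ref{lem:basic}, the maximum in step (3) only requires deleting the largest summaries at $s$ or the smallest at $s'$. If a cluster has too many subsets to enumerate, one may draw a list of independent uniform $k_j$-subsets, choose the focal set uniformly from the list, and average over the list in step (2). The proof of Theorem~\ref{thm:exact}(a) applies unchanged, with the list appended to $D_j$.
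\end{remark}

\section{Weak Average Nulls}\label{sec:weak}

For vectors $x\in\R^n$ and $y\in\R^m$ with sample means $\bar x,\bar y$ and sample variances $S_x^2,S_y^2$, let
\[
T(x,y)=\frac{\bar x-\bar y}{(S_x^2/n+S_y^2/m)^{1/2}} .
\]
The all-control Neyman statistic $T_{\mathrm{all}}$ is $T(x,y)$ evaluated at the means $\bar Y_j$ in the two arms. Write $\Phi$ for the standard normal distribution function, $\bar\Phi=1-\Phi$, and
\[
\sigma_q^2=\frac1K\sum_{j=1}^K\E\bigl[\{\bar Y_j-\bar\mu(q)\}^2\mid A_j=q\bigr].
\]

\begin{assumption}[Regularity]\label{ass:reg}
As $K\to\infty$, for each $q\in\{s,s'\}$:
\begin{enumerate}[(i)]
\item $K_q/K\to\rho_q>0$;
\item $K^{-1}\sum_j\E(X_j^4\mid A_j=q)$ is bounded;
\item $\liminf\sigma_q^2>0$.
\end{enumerate}
\end{assumption}

Condition (ii) follows from the fourth-moment condition of \citet{lsz2026} by Jensen's inequality. Condition (iii) is the all-control counterpart of their nondegeneracy condition. Cluster sizes are unrestricted.

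\begin{theorem}[Equivalence to the all-control Neyman test]\label{thm:weak}
Suppose Assumptions~\ref{ass:pi} and~\ref{ass:reg} hold. Let $p$ be $p_1$ or $p_2$, or let it be $p_0$ with $|\ell|+|r|=o(\sqrt K)$. Then, whether or not any null holds,
\[
p-\bar\Phi(T_{\mathrm{all}})\to0\quad\text{in probability}.
\]
Under $H_{\mathrm W}$, moreover, $\limsup_K\Prob(p\le\alpha)\le\alpha$ for every $\alpha\in(0,1/2)$.
\end{theorem}

\begin{remark}[The finite-sample guarantee cannot be extended to the weak null]
For arbitrary real outcomes, an argument in the style of \citet{bahadur1956} shows that a test $\varphi$ with finite-sample level $\alpha$ under $H_{\mathrm W}$ never has power above $2\alpha$. Fix any potential outcomes and a label $q\in\{s,s'\}$ with $K_q\le K/2$. Shifting the outcomes of cluster $j$ at label $q$ by a suitable constant makes $H_{\mathrm W}$ true, and it changes the data only if $A_j=q$. Hence $\E(\varphi\1\{A_j\ne q\})\le\alpha$. Averaging over $j$ gives $\E\varphi\le2\alpha$. This argument does not apply when the range is known, and we do not know whether $p_0$ is valid in finite samples under $H_{\mathrm W}$ at conventional levels.
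\end{remark}

\section{Power Relative to Conditional Randomization Tests}\label{sec:power}

Suppose that all clusters have the same size and that each has $c(q)$ controls at label $q$, with $c(s)\ne c(s')$. Put $k=\min\{c(s),c(s')\}$. Before assignment, draw
\begin{equation}\label{eq:model}
Y_i(0,s')=\eta_j+\varepsilon_i,\qquad Y_i(0,s)=\tau+\eta_j+\varepsilon_i,\qquad i\in\calI_j,
\end{equation}
where $\tau>0$ and the variables $\eta_j\sim N(0,\sigma_b^2)$ and $\varepsilon_i\sim N(0,\sigma_w^2)$ are independent, with $\sigma_w>0$. All other potential outcomes are fixed constants. Power is averaged over this draw, whereas validity refers to every fixed array of potential outcomes. With $\omega(c)=\sigma_b^2+\sigma_w^2/c$, define
\[
\Omega_{\mathrm{all}}=\frac{\omega(c(s))}{K_s}+\frac{\omega(c(s'))}{K_{s'}}
\ <\
\Omega_{\mathrm{foc}}=\frac{\omega(k)}{K_s}+\frac{\omega(k)}{K_{s'}} .
\]

\begin{definition}[Focal-unit conditional test]\label{def:crt}
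Such a test draws a conditioning variable $C$ from a distribution that depends only on the assignment. The value of $C$ determines a set $U$ of units, each of which is untreated and has label $s$ or $s'$ under every assignment that has positive probability given $C$. The test uses no outcomes outside $U$, and it has level $\alpha$ given $C$ under $H_{\mathrm{PS}}$.
\end{definition}

This is the focal-unit construction of \citet{basse2019}. It includes the two-saturation tests of \citet{lsz2026} with any statistic and any focal-set sizes.

\begin{theorem}[Power envelopes]\label{thm:power}
Consider model \eqref{eq:model}, and let $z=\Phi^{-1}(1-\alpha)$ for $\alpha\in(0,1)$.
\begin{enumerate}[(a)]
\item For every $K$, any test with level $\alpha$ under $H_{\mathrm{PS}}$ has power at most $\Phi(\tau/\sqrt{\Omega_{\mathrm{all}}}-z)$.
\item For every $K$, any focal-unit conditional test has power at most $\Phi(\tau/\sqrt{\Omega_{\mathrm{foc}}}-z)$.
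\item Let $K\to\infty$ with $K_q/K\to\rho_q>0$ for $q\in\{s,s'\}$, with $\sqrt K\tau$ and the other parameters fixed. The tests that reject when $p_1\le\alpha$ and when $p_2\le\alpha$ both have power $\Phi(\tau/\sqrt{\Omega_{\mathrm{all}}}-z)+o(1)$.
\end{enumerate}
\end{theorem}

To match the local power of our tests, a focal-unit test therefore needs at least $\Omega_{\mathrm{foc}}/\Omega_{\mathrm{all}}$ times as many clusters. If $\sigma_b=0$ and $c(s)<c(s')$, this ratio is
\[
\frac{K_s+K_{s'}}{K_{s'}+K_s\,c(s)/c(s')}.
\]
It equals $3/2$ in the motivating example, and it is unbounded as $K_s/K_{s'}$ and $c(s')/c(s)$ grow.

The comparison is a first-order one, and we make no claim of dominance in small samples. The window and the deletion of extreme clusters have a cost; for instance, $p_1=1$ if an arm has fewer than four clusters. With few clusters or a high intracluster correlation, the focal test may be more powerful.

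\appendix

\section{Proofs of Finite-Sample Validity}

\subsection{Elementary properties}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item The function $u$ is nonincreasing in each $x_i$ and nondecreasing in each $y_j$, and $v$ has the opposite monotonicity. Hence $p$ is nonincreasing in each $x_i$ and nondecreasing in each $y_j$. Enlarging the window cannot decrease $p$.
\item The ratio $u/(u+v)$, and hence $p$, is unchanged by a common increasing affine transformation of $x,y,\ell,r$.
\item If $\max_ix_i\le\min_jy_j$, then $u(x,y)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), each factor of $\Lambda$ has the stated monotonicity when $b<0$ and the opposite one when $b>0$. The sorted entries of $x^\circ$ and $y^\circ$ are nondecreasing functions of $x$ and $y$, and enlarging the window shrinks $\Delta$. For (ii), a change of variables multiplies $u$ and $v$ by the same constant. For (iii), choose $\theta$ between $\max x_i$ and $\min y_j$. Every factor of $\Lambda$ is at least $1/3$ on the strip $\{b<0,\ 1/3<a+b\theta<2/3\}$, which has infinite area.
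\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Write $N=\binom{n+m}{n}$, and let $u_{ij},v_{ij},f_{ij}$ be the values of $u,v,f$ at $(x_{-i},y_{-j})$. Note that $0<v_{ij}<\infty$. By Lemma~\ref{lem:basic}(i),
\begin{equation}\label{eq:mono}
x_{i'}\ge x_i\ \text{ and }\ y_{j'}\le y_j
\quad\Longrightarrow\quad
u_{i'j'}\ge u_{ij}\ \text{ and }\ v_{i'j'}\le v_{ij}.
\end{equation}
Call a pair $(i,j)$ \emph{positive} if $x_i>y_j$ and \emph{negative} if $x_i<y_j$. Other pairs contribute nothing to \eqref{eq:key}.

\emph{Step 1: separating lines.}
Attach heights $t\in\R^n$ and $t'\in\R^m$ to the points $x$ and $y$. A line $\pi(\xi)=a+b\xi$ \emph{separates} if $t_i\le\pi(x_i)$ for all $i$ and $t'_j\ge\pi(y_j)$ for all $j$. Call a slope $b$ \emph{feasible} if some line with that slope separates. This happens exactly when
\begin{equation}\label{eq:slopes}
t_i-t'_j\le b\,(x_i-y_j)\qquad\text{for all }i,j,
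\end{equation}
so the feasible slopes form a closed interval.

For $x_i\ne y_j$, let $\pi_{ij}$ be the line through $(x_i,t_i)$ and $(y_j,t'_j)$. We discard the Lebesgue-null set of heights for which one of these lines has slope zero or two of them have equal slopes. By \eqref{eq:slopes}, a separating $\pi_{ij}$ has the smallest feasible slope if $(i,j)$ is positive, and the largest if $(i,j)$ is negative. Thus at most one positive pair and at most one negative pair give a separating line. Conversely, suppose the feasible interval is nonempty. It is bounded below exactly when a positive pair exists. In that case \eqref{eq:slopes} is an equality at the left endpoint for some positive pair $(i',j')$, and the separating line with that slope must be $\pi_{i'j'}$.

Suppose that $\pi=\pi_{ij}$ and $\pi'=\pi_{i'j'}$ both separate, with $(i,j)$ negative and $(i',j')$ positive. Then $\pi-\pi'$ is strictly increasing. Since both lines separate, $\pi-\pi'$ is nonpositive at $x_i$ and $y_{j'}$, and nonnegative at $x_{i'}$ and $y_j$. Because all these points lie in $[0,1]$,
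\begin{equation}\label{eq:compare}
x_i\le x_{i'},\qquad y_{j'}\le y_j,\qquad \pi'(0)\ge\pi(0),\qquad \pi'(1)\le\pi(1).
\end{equation}

\emph{Step 2: the integrals as volumes.}
For $x_i\ne y_j$, let $\mathcal B_{ij}$ be the set of heights for which $\pi_{ij}$ separates, $t_e\ge0$ for all $e\ne i$, and $t'_e\le1$ for all $e\ne j$. Let $\mathcal U_{ij}$ be the subset on which $\pi_{ij}$ has negative slope, and $\mathcal V_{ij}$ the subset on which its coefficients $(a,b)$ lie in $\Delta$. The map $(a,b)\mapsto(t_i,t'_j)$ has absolute Jacobian $|x_i-y_j|$. For fixed $(a,b)$, the admissible values of the other heights have volume $\Lambda_{x_{-i},y_{-j}}(a,b)$. Therefore
\[
\vol(\mathcal U_{ij})=|x_i-y_j|\,u_{ij},
\qquad
\vol(\mathcal V_{ij})=|x_i-y_j|\,v_{ij}.
\]
The set $\mathcal H=\{0\le t_i\le t'_j\le1\text{ for all }i,j\}$ has volume $1/N$.

\emph{Step 3: the right side of \eqref{eq:key} is nonnegative.}
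Put $\theta_{ij}=f_{ij}/(\alpha v_{ij})=\min\{1,(1-\alpha)u_{ij}/(\alpha v_{ij})\}$. We claim that
\begin{equation}\label{eq:vineq}
\sum_{\text{negative}}\theta_{ij}\1_{\mathcal V_{ij}}\le\1_{\mathcal H}+\sum_{\text{positive}}\theta_{ij}\1_{\mathcal V_{ij}}.
\end{equation}
At most one term on the left is nonzero. Suppose the heights lie in $\mathcal V_{ij}$ for a negative pair. Since $\pi_{ij}$ maps $[0,1]$ into $[0,1]$, all entries of $t$ are nonnegative and all entries of $t'$ are at most one. If slope zero is feasible, the heights lie in $\mathcal H$. Otherwise the feasible interval, which contains a positive slope, has a positive left endpoint. That endpoint is the slope of a separating $\pi_{i'j'}$ with $(i',j')$ positive. By \eqref{eq:compare}, the coefficients of this line lie in $\Delta$, so the heights lie in $\mathcal V_{i'j'}$. By \eqref{eq:compare} and \eqref{eq:mono}, $\theta_{i'j'}\ge\theta_{ij}$. This proves \eqref{eq:vineq}. Integrating it gives $\sum_{i,j}(x_i-y_j)f_{ij}\ge-\alpha/N$.

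\emph{Step 4: the right side of \eqref{eq:key} is at least one when $p\le\alpha$.}
In this case $(1-\alpha)u_{ij}\le\alpha v_{ij}$ for the pair that indexes the largest $x_i$ and the smallest $y_j$. By \eqref{eq:mono}, the same holds for every pair. Thus all $u_{ij}$ are finite and $f_{ij}=(1-\alpha)u_{ij}$. By Lemma~\ref{lem:basic}(iii), a positive pair exists. We claim that
\begin{equation}\label{eq:uineq}
\1_{\mathcal H}+\sum_{\text{negative}}\1_{\mathcal U_{ij}}\le\sum_{\text{positive}}\1_{\mathcal U_{ij}}.
\end{equation}
Slope zero is feasible on $\mathcal H$, whereas all feasible slopes are negative on $\mathcal U_{ij}$ for a negative pair. So the left side is at most one. When it equals one, let $\pi_{i'j'}$ be the separating line of smallest slope. Its pair is positive and its slope is negative. It remains to check the height restrictions in $\mathcal B_{i'j'}$.

These restrictions hold on $\mathcal H$. On $\mathcal U_{ij}$, only $t_i$ and $t'_j$ are in question. The line $\pi_{ij}$ is decreasing, so \eqref{eq:compare} gives
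\begin{align*}
t_i&=\pi_{ij}(x_i)\ge\pi_{ij}(x_{i'})\ge t_{i'}\ge0&&\text{if }i\ne i',\\
t'_j&=\pi_{ij}(y_j)\le\pi_{ij}(y_{j'})\le t'_{j'}\le1&&\text{if }j\ne j'.
\end{align*}
This proves \eqref{eq:uineq}. All the volumes are finite, so integration gives $\sum_{i,j}(x_i-y_j)u_{ij}\ge1/N$. Hence $\sum_{i,j}(x_i-y_j)f_{ij}\ge(1-\alpha)/N$. Steps 3 and 4 together prove \eqref{eq:key}. \qed

\subsection{Proof of Theorem~\ref{thm:exact}(b)}

We prove a slightly more general statement, which is also needed for part (a).

\begin{proposition}\label{prop:general}
Let the labels $s,s'$ be completely randomized, with fixed counts, over a fixed set $J'$ of clusters, and let $\ell<r$. Suppose that, given the labels, the variables $W_j\in[\ell,r]$ are independent and the law of $W_j$ depends only on $j$ and $A_j$. If $\E(W_j\mid A_j=s)\le\E(W_j\mid A_j=s')$ for every $j\in J'$, then
\[
\Prob\{p(W,J';\ell,r)\le\alpha\}\le\alpha\qquad\text{for every }\alpha\in(0,1).
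\]
\end{proposition}

\begin{proof}
If an arm has fewer than two clusters, then $p=1$. Otherwise, by Lemma~\ref{lem:basic}(ii), take $[\ell,r]=[0,1]$. The sum in \eqref{eq:key} is a sum over unordered pairs of clusters. A pair contributes only if its labels differ. Its contribution is then the $s$-summary minus the $s'$-summary, multiplied by $f\ge0$ evaluated at the other clusters.

Condition on the labels and summaries of those other clusters. This determines whether the two labels differ and, since $f$ is symmetric within each arm, it determines $f$. If the labels differ, their two orders remain equally likely. The difference of the summaries then has conditional mean \eqref{eq:exchange}, with $\mu_j(q)$ replaced by $\E(W_j\mid A_j=q)$, and this is nonpositive. Taking expectations in \eqref{eq:key} completes the proof.
\end{proof}

Given $J$, the design and Assumption~\ref{ass:pi} imply these hypotheses for $W_j=\bar Y_j$ under $H_{\mathrm C}$. This proves part (b). \qed

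\subsection{Proof of Theorem~\ref{thm:exact}(a)}

Condition on $J$ throughout. All random variables below take finitely many values. We compare $p_1$ with an unobservable $p$-value to which Proposition~\ref{prop:general} applies.

\emph{Step 1: a coupling.}
By $H_{\mathrm D}$ and the quantile coupling, there are pairs $(\xi_j^s,\xi_j^{s'})$ such that $\xi_j^s\le\xi_j^{s'}$ and $\xi_j^q$ has the law of $X_j$ given $A_j=q$. Take them independent across $j\in J$ and independent of the labels. Set $X_j=\xi_j^{A_j}$. Then draw the $D_j$ independently from their conditional laws given $(A_j,X_j)$. This reproduces the joint law of $(A_j,D_j,X_j)_{j\in J}$, of which $p_1$ is a function. Define
\[
(R,j^+)=\max_{j\in J}(\xi_j^s,j),\qquad
(L,j^-)=\min_{j\in J}(\xi_j^{s'},j),\qquad
E=\{j^+,j^-\}.
\]
Since $\xi_j^s\le X_j\le\xi_j^{s'}$, we have
\begin{equation}\label{eq:order}
\hat R\preceq(R,j^+),\qquad \hat L\succeq(L,j^-),\qquad \ell\le L,\qquad r\ge R .
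\end{equation}
If $L\ge R$, every $V_j$ at label $s$ is at most $R$ and every $V_j$ at label $s'$ is at least $L$. Then $p_1=1$ by Lemma~\ref{lem:basic}(iii).

\emph{Step 2: an unobservable valid test.}
Condition on values of $(R,j^+)$ and $(L,j^-)$ with $L<R$, and on the labels of the clusters in $E$. For a cluster $j\in J\setminus E$, this conditioning imposes exactly the event
\[
G_j=\{(\xi_j^s,j)\prec(R,j^+)\}\cap\{(\xi_j^{s'},j)\succ(L,j^-)\}.
\]
The event $G_j$ involves only cluster $j$ and does not involve its label. Hence the labels on $J\setminus E$ remain completely randomized, and the clusters remain independent given their labels.

Let $\kappa(t)=\min\{\max\{t,L\},R\}$. Treating the values conditioned on as constants, define
\[
W_j=\E\{\kappa(X_j)\mid A_j,D_j,G_j\}\in[L,R],\qquad j\in J\setminus E .
\]
Under our conditioning, the mean of $W_j$ at label $q$ is $\E\{\kappa(\xi_j^q)\mid G_j\}$. This is no larger for $q=s$ than for $q=s'$. By Proposition~\ref{prop:general}, $p(W,J\setminus E;L,R)$ is conditionally valid.

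\emph{Step 3: comparison with the observable test.}
Fix $j\in J\setminus E$ with $A_j=s$. Before the conditioning in Step 2, $X_j$ is, given $(A_j,D_j)$, the mean of a uniform $k_j$-subset of the controls. Let $\E_j$ denote expectation given $(A_j,D_j)$ under that law, and treat the realized value of $\hat R$ as a constant. Then
\begin{align*}
V_j&=\E_j\{X_j\mid(X_j,j)\preceq\hat R\}\\
&\le\E_j\{X_j\mid(X_j,j)\prec(R,j^+)\}\\
&\le\E_j\{\kappa(X_j)\mid(X_j,j)\prec(R,j^+)\}\\
&\le\E_j\{\kappa(X_j)\mid G_j\}=W_j .
\end{align*}
The first inequality holds because, by \eqref{eq:order} and $j\ne j^+$, it only adds larger values of $X_j$ to the conditioning event. The second holds because $\kappa(t)\ge t$ for $t\le R$. The third holds because passing to $G_j$ removes only outcomes with $X_j\le\xi_j^{s'}\le L$, at which $\kappa$ takes its minimum value. The symmetric argument gives $V_j\ge W_j$ when $A_j=s'$. By \eqref{eq:order} and Lemma~\ref{lem:basic}(i),
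\[
p_1\ge p(V,J\setminus E;\ell,r)\ge p(W,J\setminus E;L,R).
\]
Averaging over the conditioning in Step 2 proves the claim for $p_1$.

Finally, $p_2\le\alpha$ implies $\Prob(p_1\le\gamma\alpha\mid\text{data})\ge\gamma$. By Markov's inequality, this event has probability at most $\gamma\alpha/\gamma=\alpha$. \qed

\section{Proof of Theorem~\ref{thm:weak}}

\subsection{A deterministic approximation}

\begin{lemma}\label{lem:laplace}
Consider sequences $x\in\R^n$, $y\in\R^m$ and $\ell\le r$, with $M=n+m\to\infty$ and $n/M\to\rho\in(0,1)$. Suppose that $S_x^2$ and $S_y^2$ are bounded away from zero and infinity, and that the largest of $|x_i|,|y_j|,|\ell|,|r|$ is $o(\sqrt M)$. Let $(x',y')$ be obtained by changing the entries by a total absolute amount $o(\sqrt M)$ and deleting at most two of them. Then
\[
p(x',y';\ell,r)-\bar\Phi\{T(x,y)\}\to0 .
\]
\end{lemma}

\begin{proof}
These modifications, together with the two deletions in Definition~\ref{def:p}, move each sample mean by $o(M^{-1/2})$ and each sample standard deviation by $o(1)$. They therefore preserve the hypotheses and change $\bar\Phi(T)$ by $o(1)$. So it suffices to show that $u/(u+v)-\bar\Phi(T)\to0$, with all three functions evaluated at $(x,y)$. Pass to a subsequence on which $S_x^2\to\sigma_x^2$, $S_y^2\to\sigma_y^2$ and $T\to t\in[-\infty,\infty]$. Put $\Sigma=\sigma_x^2/\rho+\sigma_y^2/(1-\rho)$.

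Suppose first that $t$ is finite. By Lemma~\ref{lem:basic}(ii), we may translate so that $\bar y=0$, and then $\sqrt M\bar x\to t\sqrt\Sigma$. Substitute $a=n/M+g/\sqrt M$ and $b=h/\sqrt M$, and let $\psi_M(g,h)=\log\{\Lambda_{x,y}(a,b)/\Lambda_{x,y}(n/M,0)\}$. On compact sets,
\[
\psi_M(g,h)=\sum_{i}\log\Bigl\{1+\frac{\sqrt M(g+hx_i)}{n}\Bigr\}+\sum_j\log\Bigl\{1-\frac{\sqrt M(g+hy_j)}{m}\Bigr\}
\]
for large $M$. The increments inside the logarithms tend to zero uniformly and have a bounded sum of squares. A second-order expansion therefore gives, uniformly on compact sets,
\[
\psi_M(g,h)\to t\sqrt\Sigma\,h-\frac{\Sigma h^2}{2}-\frac{g^2}{2\rho(1-\rho)} .
\]
Choose a circle of radius $B$ about the origin on which this limit is at most $-2$. For large $M$, we have $\psi_M\le-1$ on the circle. Since $\psi_M$ is concave and vanishes at the origin, $\psi_M(g,h)\le-\|(g,h)\|/B$ outside the circle. Also, every fixed $(g,h)$ with $h>0$ eventually corresponds to a point of $\Delta$. By dominated convergence, $u/(u+v)$ tends to the probability that an $N(t/\sqrt\Sigma,1/\Sigma)$ variable is negative. This probability is $\bar\Phi(t)$.

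If $t=\infty$, fix $t_0\in\R$ and subtract from all entries of $x$ the constant that makes $T=t_0$. This constant is eventually positive and is $o(\sqrt M)$. Lemma~\ref{lem:basic}(i) and the finite case give $\limsup u/(u+v)\le\bar\Phi(t_0)$, and we let $t_0\to\infty$. The case $t=-\infty$ is symmetric.
\end{proof}

\subsection{Equivalence of the $p$-values}

By Jensen's inequality, Assumption~\ref{ass:reg}(ii) also holds with $\bar Y_j$ in place of $X_j$. For $e\in\{1,2\}$, the arm average $K_q^{-1}\sum_j\1\{A_j=q\}\bar Y_j^e$ thus has mean $K^{-1}\sum_j\E(\bar Y_j^e\mid A_j=q)$ and variance $O(1/K)$. Consequently the sample variance in arm $q$ is $\sigma_q^2+o_p(1)$.

Given the data, let $\nu_j$ be the law of $X_j$, which has mean $\bar Y_j$. Put $F=\sum_{j\in J}\int t^4\,d\nu_j(t)$. Then $F=O_p(K)$ and $\max_j|\bar Y_j|\le F^{1/4}$. Lemma~\ref{lem:laplace}, applied along subsequences, now gives the claim for $p_0$.

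For Procedure~\ref{proc:free}, let $e_j$ be the $\nu_j$-probability of the values excluded in step (2). Put $\Gamma_q=\prod_{j:A_j=q}(1-e_j)$. Given the data, $\Gamma_s$ is the distribution function of $\hat R$ evaluated at $\hat R$, and $\Gamma_{s'}$ is the corresponding upper-tail probability for $\hat L$. Hence, for $\epsilon\in(0,1)$,
\begin{equation}\label{eq:excluded}
\Prob(\Gamma_q\le\epsilon\mid\text{data})\le\epsilon,
\qquad
\sum_{j:A_j=q}e_j\le\log(1/\Gamma_q).
\end{equation}
In particular, the last sum has expectation at most one.

Take $\epsilon=1/(3\sqrt K)$. Let $\mathcal G$ be the event that $\Gamma_s\ge\epsilon$, $\Gamma_{s'}\ge\epsilon$ and $\max_jX_j^4\le F/\epsilon$. By \eqref{eq:excluded} and Markov's inequality, $\Prob(\mathcal G\mid\text{data})\ge1-3\epsilon=\gamma$. On $\mathcal G$, the window endpoints are at most $(F/\epsilon)^{1/4}=O_p(K^{3/8})$ in absolute value. Jensen's inequality also gives $V_j^4\le F/(1-e_j)\le F/\epsilon$. Now $\bar Y_j-V_j$ is the integral of $t-V_j$ with respect to $\nu_j$ over the excluded values. By H\"older's inequality and \eqref{eq:excluded}, uniformly on $\mathcal G$,
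\[
\sum_{j\in J}|\bar Y_j-V_j|
\le\Bigl(\sum_je_j\Bigr)^{3/4}F^{1/4}+\Bigl(\sum_je_j\Bigr)(F/\epsilon)^{1/4}
=O_p(K^{3/8}\log K)=o_p(\sqrt K).
\]
Lemma~\ref{lem:laplace} shows that the supremum of $|p_1-\bar\Phi(T_{\mathrm{all}})|$ over focal draws in $\mathcal G$ is $o_p(1)$. Since $\gamma\to1$, the claim for $p_1$ follows. Once $\gamma>1/2$, the quantile $Q$ lies between the smallest and largest values of $p_1$ on $\mathcal G$. This gives the claim for $p_2$.

\subsection{Size under the weak null}

We use the following result of \citet[Theorem~1.1]{chen2015}. Let $(\zeta_{jl})$ be a $K\times K$ array of independent variables whose means have zero row and column sums, and let $\varpi$ be an independent uniform permutation. Then $S=\sum_j\zeta_{j\varpi(j)}$ has variance
\[
\frac1K\sum_{j,l}\Var\zeta_{jl}+\frac1{K-1}\sum_{j,l}(\E\zeta_{jl})^2 .
\]
If this variance is one, then $\sup_t|\Prob(S\le t)-\Phi(t)|\le451K^{-1}\sum_{j,l}\E|\zeta_{jl}|^3$.

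List the labels, with their multiplicities, as $q_1,\ldots,q_K$. If $q_l=s$, let $\zeta_{jl}$ be an independent draw from the law of $\sqrt K\{\bar Y_j-\bar\mu(s)\}/K_s$ given $A_j=s$. If $q_l=s'$, use the law of $-\sqrt K\{\bar Y_j-\bar\mu(s')\}/K_{s'}$ given $A_j=s'$. Otherwise set $\zeta_{jl}=0$. Then $S$ is distributed as $\sqrt K\{\hat\tau-\bar\mu(s)+\bar\mu(s')\}$, where $\hat\tau$ is the numerator of $T_{\mathrm{all}}$.

The means have zero column sums. Subtracting their row averages makes the row sums zero as well, leaves $S$ unchanged, and does not increase the sum of squared means. Hence
\[
\Var S\le\frac{K}{K-1}\,\Sigma_K,
\qquad
\Sigma_K=K\Bigl(\frac{\sigma_s^2}{K_s}+\frac{\sigma_{s'}^2}{K_{s'}}\Bigr).
\]
Assumption~\ref{ass:reg} bounds $\Sigma_K$ away from zero and infinity, and it gives $K^{-1}\sum_{j,l}\E|\zeta_{jl}|^3=O(K^{-1/2})$. Along any subsequence with $\Var S/\Sigma_K\to\lambda\in[0,1]$, we therefore have $S/\sqrt{\Sigma_K}\Rightarrow N(0,\lambda)$. This follows from the cited bound if $\lambda>0$ and from Chebyshev's inequality if $\lambda=0$.

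The squared denominator of $T_{\mathrm{all}}$ is $\{\Sigma_K+o_p(1)\}/K$. Under $H_{\mathrm W}$, it follows that $\limsup\Prob(T_{\mathrm{all}}\ge t)\le\bar\Phi(t)$ for every $t>0$. Combined with $p-\bar\Phi(T_{\mathrm{all}})=o_p(1)$, this proves the size statement. \qed

\section{Proof of Theorem~\ref{thm:power}}

We use two facts. First, under \eqref{eq:model}, a common shift $\theta$ in $c$ outcomes from one cluster has squared Mahalanobis length $\theta^2/\omega(c)$. Second, let two Gaussian laws have a common covariance and be at Mahalanobis distance at most $d$. By the Neyman--Pearson lemma, a test that rejects with probability $\alpha'$ under one of them rejects with probability at most $\beta_d(\alpha')=\Phi\{\Phi^{-1}(\alpha')+d\}$ under the other. The function $\beta_d$ is increasing and concave.

\emph{Part (a).}
Compare \eqref{eq:model} with the model in which $Y_i(0,s)=Y_i(0,s')=\theta+\eta_j+\varepsilon_i$ and all other potential outcomes are unchanged. Every array drawn from this model satisfies $H_{\mathrm{PS}}$, so the test rejects under it with probability at most $\alpha$. Given the assignment, the squared distance between the two laws of the observed outcomes is
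\[
\frac{K_s(\tau-\theta)^2}{\omega(c(s))}+\frac{K_{s'}\theta^2}{\omega(c(s'))}.
\]
Its minimum over $\theta$ is $d^2=\tau^2/\Omega_{\mathrm{all}}$. Take the minimizing $\theta$, apply the Neyman--Pearson bound given the assignment, and average. By Jensen's inequality, the power is at most $\beta_d(\alpha)$.

\emph{Part (b).}
Fix a value of $C$. Call a cluster that meets $U$ \emph{free} if both $s$ and $s'$ have positive conditional probability for it. The focal units of a free cluster are untreated under assignments with either label, so there are at most $k$ of them. Every other cluster that meets $U$ has a label determined by $C$.

We construct a null model that depends on $C$, which is legitimate because the test is valid given $C$ for every null array. In a free cluster, set $Y_i(0,s)=Y_i(0,s')=\theta+\eta_j+\varepsilon_i$ with $\theta=\tau K_s/(K_s+K_{s'})$. In any other cluster that meets $U$, set both potential outcomes equal to their value under \eqref{eq:model} at the determined label. In the remaining clusters, set both equal to $\eta_j+\varepsilon_i$.

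Given $C$ and the assignment, the laws of the focal outcomes under the two models differ only in the free clusters. Since $\omega$ is decreasing, their squared distance is at most
\[
\frac{K_s(\tau-\theta)^2+K_{s'}\theta^2}{\omega(k)}=\frac{\tau^2}{\Omega_{\mathrm{foc}}}.
\]
As in part (a), the power given $C$ is at most $\beta_d(\alpha)$, now with $d=\tau/\sqrt{\Omega_{\mathrm{foc}}}$. Averaging over $C$ proves the claim.

\emph{Part (c).}
Given the assignment, the $\bar Y_j$ in the two arms are independent normal samples with means $\tau$ and $0$ and variances $\omega(c(s))$ and $\omega(c(s'))$. Their sample variances converge to these values, and $F=O_p(K)$. These are the only properties of the data used to prove the equivalence in Theorem~\ref{thm:weak}. Hence both $p_1$ and $p_2$ equal $\bar\Phi(T_{\mathrm{all}})+o_p(1)$. Since $T_{\mathrm{all}}-\tau/\sqrt{\Omega_{\mathrm{all}}}\Rightarrow N(0,1)$, the result follows. \qed

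\end{document}
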